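\documentclass[11pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hj}{\hat\jmath}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Uniqueness and simplicity of stable Hilbert bundles]{Sharp Diophantine criteria for uniqueness and simplicity of stable Hilbert bundles}
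\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Ma completed towers of stable bundles on a compact Riemann surface, whose slopes are the even convergents $p_{2n}/q_{2n}$ of an irrational number $\theta$, to Hermitian--Einstein Hilbert bundles. We prove that every tower has a holomorphically simple completion, and that uniqueness of the completion is governed by a series.

Let $\alpha_n=q_{2n}(q_{2n}\theta-p_{2n})$. On an elliptic curve, uniqueness holds for all towers if and only if $\sum(1-\alpha_n)=\infty$. In higher genus the condition $\sum q_{2n}^{-\alpha_n}=\infty$ is sufficient, and it is necessary when the even partial quotients grow at most polynomially. In particular, on every surface of positive genus some of the bundles of Liu and Ma are decomposable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Narasimhan and Seshadri \cite{NS}, in the form given to it by Donaldson \cite{Don}, a stable bundle on a compact Riemann surface carries a Hermitian--Einstein metric. This metric is unique up to a constant, and its projective monodromy is irreducible. Liu and Ma \cite{LM1} extended the existence statement to irrational slopes. This paper is about the other two statements.

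Let $X$ be a compact Riemann surface of genus $g\ge1$, with a K\"ahler form $\omega$ of volume one. Let $\theta=[a_0;a_1,\dots]$ be irrational, with convergents $p_k/q_k$. Put
\[
r_n=q_{2n},\quad d_n=p_{2n},\quad \mu_n=\frac{d_n}{r_n},\quad \delta_n=r_n\theta-d_n,\quad \alpha_n=r_n\delta_n\in(0,1).
\]
A \emph{tower} is a sequence of injective holomorphic bundle maps
\[
\E_0\xrightarrow{f_0}\E_1\xrightarrow{f_1}\E_2\longrightarrow\cdots,
\]
where $\E_n$ is stable of rank $r_n$ and degree $d_n$. Towers exist \cite{DJL}, \cite[Theorem 1.1]{LM1}. We write $h_n$ for the Hermitian--Einstein metric of $\E_n$.

A \emph{Hermitian--Einstein metric on the tower} is a compatible family $H$ of metrics on the $\E_n$ whose fibrewise completion $\mathbf E$ is a holomorphic Hilbert bundle of curvature $-2\pi i\theta\omega\,\mathrm{Id}$, containing each $\E_n$ as a holomorphic subbundle. The completion is \emph{simple} if its bounded holomorphic endomorphisms are scalars.

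The main theorem of \cite{LM1} says that a subsequence of the rescaled $h_n$ converges to such a metric. Uniqueness is left open there, and \cite[Remark 1.3]{LM1} asks whether the completion is simple for every irrational $\theta$. Our first result adds simplicity to the existence theorem, with no condition on $\theta$.

\begin{thm}\label{A}
Every tower has a Hermitian--Einstein metric with simple completion. Its Hermitian--Einstein metric is unique up to a constant if and only if all of its completions are simple. In that case the whole sequence $h_n$, suitably rescaled, converges to this metric.
\end{thm}

We call $\theta$ \emph{rigid on $X$} if uniqueness holds for every tower. The main results are the following two theorems.

\begin{thm}\label{B}
Let $g=1$. Then $\theta$ is rigid on $X$ if and only if
\[
\sum_n(1-\alpha_n)=\infty .
\]
If the series converges, there is a tower on which the rescaled $h_n$ converge to a metric with decomposable completion.
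\end{thm}

\begin{thm}\label{C}
Let $g\ge2$.
\begin{enumerate}
\item If $\sum_n r_n^{-\alpha_n}=\infty$, then $\theta$ is rigid on $X$.
\item If $\sum_n r_n^{-\alpha_n}<\infty$ and $a_{2n}=O(n^A)$ for some $A$, then $\theta$ is not rigid on $X$. There is a tower on which a subsequence of the rescaled $h_n$ converges to a metric with decomposable completion.
\end{enumerate}
\end{thm}

So the question of \cite[Remark 1.3]{LM1} has a negative answer on every $X$. The non-rigid slopes in genus one are exactly those with $a_{2n+1}=1$ for large $n$ and $\sum1/a_{2n}<\infty$. A badly approximable number, such as the golden ratio, is rigid on every elliptic curve and on no curve of higher genus.

If $a_k=\lceil\lambda k\rceil$ for $k\geq1$, then $r_n^{-\alpha_n}\asymp n^{-1/\lambda}$. In higher genus this $\theta$ is therefore rigid exactly when $\lambda\ge1$. Euler's number is rigid in every genus, since $r_n^{-\alpha_n}\asymp n^{-1/2}$ along an arithmetic progression. We do not know whether the growth condition in Theorem \ref{C}(2) can be removed.

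\subsection{The cone of metrics and the two series}
The Hermitian--Einstein metrics on a tower form a convex cone, whose extreme rays are the simple completions. If the cone is not a ray, some completion has a nontrivial parallel projection, and the spectra of its compressions to the $\E_n$ spread out inside $[0,1]$. We show that at level $n$ they must spread by an amount comparable to the $n$-th term of the relevant series. The total available is $1$, so the series converges. This is modelled on the contraction arguments of Doeblin and Birkhoff \cite{Bir} for positive operators.

For the converse we let $f_n$ be a sum of two embeddings. We arrange that each of two competing metrics sees only one of them, up to an error comparable to the same $n$-th term. In genus one the two embeddings are coherent states. In higher genus they lie at the ends of a long chain of weakly coupled stable bundles.

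\subsection{Comparison with earlier work}
The closest work is the sequel \cite{LM2} of Liu and Ma. They prove simplicity if $g=1$ and $\liminf\alpha_n<1$. In any genus they prove simplicity and uniqueness if $\liminf\alpha_n\log(2r_n)<\eps_X$, for a certain constant $\eps_X>0$. Their hypotheses say that the terms of our series do not tend to zero, with a restriction on the constant in the second case. The rigidity statements above therefore contain theirs for the towers considered here. The results of \cite{LM2} also cover some other sequences of slopes. Its non-simple examples have irreducible monodromy, so they are not completions of towers.

Several ideas come from \cite{LM2}: that holomorphic endomorphisms are parallel, the use of compressions of a parallel projection, Gaussian sampling in genus one, and the role of the sum $\sum_k1/\operatorname{dist}(k\theta,\Z)$. The dependence of Gaussian sampling bounds on the distance to the critical density was found by Borichev, Gr\"ochenig and Lyubarskii \cite{BGL}. The determinant argument in Lemma \ref{sob} is of the kind used by Exel and Loring \cite{EL}. Section \ref{s6} uses the quantum expanders of Hastings \cite{Has}, and ends with a Peierls-type estimate.

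\medskip\noindent\textbf{Outline of the paper.}
Sections \ref{s2}, \ref{s3} and \ref{s4} prove Theorems \ref{A}, \ref{B} and \ref{C}(1). Section \ref{s5} corrects approximate solutions of a perturbed Hermitian--Einstein equation. Section \ref{s6} uses this to prove Theorem \ref{C}(2).

\medskip\noindent\textbf{Notation and conventions.}
The \emph{defect} of a metric $H$ at slope $t$ is
\[
K^t_H=t\,\mathrm{Id}-\tfrac{i}{2\pi}\Lambda F_H,\qquad K_H=K_H^\theta .
\]
Thus $\int\tr K_H^t=t\rk-\deg$. We put $\delta_n^t=r_nt-d_n$ and $(\Delta u)\omega=\frac i{2\pi}\partial\dbar u$.

The Hilbert--Schmidt, operator and trace norms are $|\cdot|$, $|\cdot|_{op}$ and $|\cdot|_1$. We write $\|\cdot\|$ for the $L^2$ norm of $|\cdot|$, and $\|\cdot\|_\infty=\sup|\cdot|_{op}$. For a self-adjoint matrix, $\osc$ is the largest eigenvalue minus the smallest. We put $\dz x=\operatorname{dist}(x,\Z)$. The constants $c,C>0$ depend only on $X,\omega,\theta$, and never on the rank.

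\section{The cone of Hermitian--Einstein metrics}\label{s2}

\subsection{Preliminaries}
We use the standard relations
\begin{equation}\label{cf}
\begin{gathered}
\alpha_n^{-1}=[a_{2n+1};a_{2n+2},\dots]+q_{2n-1}/q_{2n},\qquad r_{n+2}\ge5r_n,\\
r_{n+1}\ge\max(2,a_{2n+1}a_{2n+2})\,r_n,\qquad \delta_{n-1}\ge\max(2,a_{2n+1})\,\delta_n .
\end{gathered}
\end{equation}
Since $d_n$ and $r_n$ are coprime,
\begin{equation}\label{sums}
\sum_{0<k<r_n}\dz{k\mu_n}^{-1}=2r_n\log r_n+O(r_n),\qquad \sum_{0<k<r_n}\dz{k\mu_n}^{-2}=O(r_n^2).
\end{equation}

\begin{lem}\label{arith}
Let $0<k<r_n$, $d\in\Z$, $t\in[\mu_n,\theta]$ and $\tau\in[0,\delta^t_n]$. Then
\[
\frac12\le\frac{kt-\tau-d}{k\mu_n-d}\le2 .
\]
In particular, every proper nonzero quotient bundle of $\E_n$ has slope greater than $\theta$.
\end{lem}

\begin{proof}
Write $r=r_n$. The numerator minus the denominator lies in $[-(r-k)\delta_n/r,\ k\delta_n/r]$, and $\delta_n<1/q_{2n+1}<1/r$. This settles the upper bound, and the lower bound when $|k\mu_n-d|\ge2/r$. If $k\mu_n-d=-1/r$ then $k=q_{2n-1}$, and if $k\mu_n-d=1/r$ then $r-k=q_{2n-1}$. In both cases use $q_{2n-1}\delta_n\le1/2$.
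\end{proof}

Let $S$ be a smooth subbundle of a Hermitian holomorphic bundle, with orthogonal projection $\pi$. Put $b=\pi\dbar(1-\pi)$ and $b'=(1-\pi)\dbar\pi$. The induced connection on $S$ has defect
\begin{equation}\label{gauss}
K^t_S=\pi K^t_H\pi+bb^*-b'^*b'.
\end{equation}
Here form indices are contracted, and norms of forms are scaled so that $\tr bb^*=|b|^2$. The subbundle is holomorphic exactly when $b'=0$.

\begin{lem}\label{reg}
Let $S$ be a holomorphic subbundle of finite rank in a Hermitian (possibly Hilbert) bundle. Suppose that $|K_H|_{op}\le1$ and that $K_H$ commutes with $\pi$. If $\|b\|\le c$, then $\sup|b|\le C\|b\|$.
\end{lem}

\begin{proof}
By the Codazzi equation, $b^*$ is a holomorphic one-form with values in $\Hom(S,S^\perp)$. This bundle has curvature $O(1+|b|^2)$. So $w=|b|^2$ satisfies $\Delta w\ge-C(w+w^2)$. For such functions, Heinz's mean value inequality gives $\sup w\le C\int w$ once $\int w$ is small \cite{Weh}.
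\end{proof}

\subsection{Induced forms}
A semipositive Hermitian form on $\E_n$ is \emph{induced of slope $t$} if it is locally $e^{-t\varphi}|\Phi(\cdot)|^2$. Here $\Delta\varphi=1$, and $\Phi$ is a fibrewise linear holomorphic map to a Hilbert space. For example, the pullback of $h_N$ by any holomorphic map $\E_n\to\E_N$ is induced of slope $\mu_N$.

By polarization, the form determines the kernel $\langle\Phi s(z),\Phi s'(w)\rangle$ for local holomorphic sections $s,s'$. So it determines $\Phi$ up to a constant isometry of the closed span of its values. Let $\cC$ be the set of compatible families of induced forms of slope $\theta$ on a given tower. Taking direct sums of maps shows that $\cC$ is a convex cone.

\begin{prop}\label{cone}
\begin{enumerate}
\item A nonzero induced form of slope $t\le\theta$ on $\E_n$ is positive definite everywhere.
\item Let $G_j$ be nonzero induced forms on $\E_{N_j}$ of slopes $t_j\le\theta$, with $N_j\to\infty$ and $t_j\to\theta$. After rescaling, a subsequence converges smoothly on every $\E_n$ to an element of $\cC\setminus\{0\}$.
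\item $\cC\setminus\{0\}$ is the set of Hermitian--Einstein metrics on the tower. For each of them, the orthogonal projection $\pi_n$ onto $\E_n$ satisfies $\sup|\nabla\pi_n|^2\le C\delta_n$ for large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Q$ be the quotient by the generic kernel, and let $k=\rk Q$. The form on $\det Q$ is locally $e^{-kt\varphi}|\Lambda^k\Phi|^2$. By the Poincar\'e--Lelong formula, $\deg Q+Z\le kt$, where $Z$ counts the zeros of $\Lambda^k\Phi$. Lemma \ref{arith} forces $Q=\E_n$. Then $Z\le\delta_n<1$.

(2) An $L^1$ bound for induced forms gives local bounds for their kernels. By Montel's theorem a subsequence converges to a positive kernel, so the limit form is induced. Rescale $G_j$ to have $L^1$ norm one on $\E_0$. If the norms on some $\E_n$ were unbounded, a further rescaling would give a nonzero limit on $\E_n$ vanishing on $\E_0$. This contradicts (1). Now take a diagonal subsequence.

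(3) Let $0\ne H\in\cC$. Locally, let $W$ be the closed span of the values of $\Phi$ on all the $\E_n$. By the uniqueness of $\Phi$, these spaces glue by constant unitaries times holomorphic scalar functions. We obtain a Hilbert bundle $\mathbf E$ of the required curvature, and by (1) it contains the $\E_n$ as subbundles.

By \eqref{gauss} we have $\|\dbar\pi_n\|^2=\delta_n$, so Lemma \ref{reg} gives the bound on $\nabla\pi_n$. The strong limit of the $\pi_n$ is therefore parallel. By the definition of $W$ it is the identity, so $\mathbf E$ is the completion. Conversely, parallel transport shows that a Hermitian--Einstein metric on the tower lies in $\cC$.
\end{proof}

The first assertion of the next lemma is \cite[Proposition 3.2]{LM2}. We recall its short proof.

\begin{lem}\label{ext}
Let $0\neq H\in\cC$, with completion $\mathbf E$. Bounded holomorphic endomorphisms of $\mathbf E$ are parallel. If $H$ spans an extreme ray of $\cC$, then $\mathbf E$ is simple. Otherwise $\mathbf E$ has a parallel orthogonal projection different from $0$ and $1$.
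\end{lem}

\begin{proof}
Let $T$ be holomorphic. Apply Stokes' theorem to $\tr(\pi_nT^*\partial T)$ and use $\dbar\pi_n=\pi_n\dbar\pi_n$. This gives $\|(\partial T)\pi_n\|\le\|T\|_\infty\sqrt{\delta_n}$, so $\partial T=0$.

The parallel endomorphisms form a von Neumann algebra. If it is not $\C$, it contains a nontrivial projection $T$. Then $H(T\cdot,\cdot)$ and $H((1-T)\cdot,\cdot)$ are non-proportional elements of $\cC$ with sum $H$.

Conversely, let $H=H'+H''$ in $\cC$, and take $\Phi=\Phi'\oplus\Phi''$. Then $H'=H(T\cdot,\cdot)$, where $T$ is the compression to $W$ of the projection on the first summand. So $T$ is parallel. It is scalar only if $H'$ is a multiple of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{cone}, the elements of $\cC$ of $L^1$ norm one on $\E_0$ form a nonempty compact convex set. It has an extreme point by the Krein--Milman theorem. All of its points are extreme exactly when it is a single point. Now apply Lemma \ref{ext}. The last assertion follows from Proposition \ref{cone}(2).
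\end{proof}

Suppose that $\theta$ is not rigid. Then we can fix a tower, a metric $H\in\cC$ and a nontrivial parallel projection $T$. Let $\lambda^-_n(x)$ and $\lambda_n^+(x)$ be the extreme eigenvalues of $\pi_nT\pi_n$ on the fibre of $\E_n$ at $x$. Put $\lambda_n^-=\min_x\lambda_n^-(x)$, $\lambda_n^+=\max_x\lambda_n^+(x)$ and $o_n=\lambda_n^+-\lambda_n^-$. By density and Proposition \ref{cone}(3),
\begin{equation}\label{spread}
\lambda_n^-\downarrow0,\qquad\lambda_n^+\uparrow1,\qquad|\lambda_n^\pm(x)-\lambda_n^\pm|\le C\sqrt{\delta_n}.
\end{equation}

\section{Elliptic curves}\label{s3}

In this section we prove Theorem \ref{B}. Write $X=\C/\Gamma$, with $\Gamma$ of covolume one. Changing $\omega$ multiplies Hermitian--Einstein metrics of slope $\mu$ by $e^{\mu u}$, for a fixed function $u$. So we may take $\omega$ flat. Put $[z,w]=\operatorname{Im}\bar zw$ and $\eta_n=1-\alpha_n$. By \eqref{cf}, if $\eta_n\to0$, then for large $n$
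\begin{equation}\label{eta}
a_{2n+1}=1,\qquad\eta_n\asymp a_{2n}^{-1}+a_{2n+2}^{-1}.
\end{equation}

Over $\C$, the bundle $(\E_n,h_n)$ is trivial, with fibre $V_n$ and weight $e^{-\pi\mu_n|z|^2}$. Its factors of automorphy are $e^{\pi\mu_n(\bar\gamma z+|\gamma|^2/2)}U_\gamma$. The unitaries $U_\gamma$ act irreducibly and satisfy
\[
U_\gamma U_{\gamma'}=e^{-\pi i\mu_n[\gamma,\gamma']}U_{\gamma+\gamma'}.
\]
The origin may be placed at any point.

Relative to $h_n$, a Hermitian form $G$ on $\E_n$ is a matrix function with $G_{z+\gamma}=U_\gamma G_zU_\gamma^*$. It is $r_n\Gamma$-periodic. By Schur's lemma its mean is a scalar $\bar G$. We write $G_z(v)=\langle G_zv,v\rangle$.

\subsection{Rigidity}
Let $D$ be a fundamental parallelogram of $\Gamma$ centred at $0$.

\begin{lem}\label{interp}
Let $0<\eta\le1$ and $0\le\alpha\le1-\eta$. Let $F$ be an entire function with values in a Hilbert space, such that $u=|F|e^{-\pi\alpha|z|^2/2}$ is bounded. Then
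\[
\sup_Du\le C\sum_{\gamma\in\Gamma}\frac{e^{-\pi\eta|\gamma|^2/2}}{1+|\gamma|}\,u(\gamma).
\]
The weights have sum $O(\eta^{-1/2})$.
\end{lem}

\begin{proof}
After multiplication by a Gaussian, the Weierstrass function of $\Gamma$ satisfies $|\sigma(z)|\asymp\operatorname{dist}(z,\Gamma)e^{\pi|z|^2/2}$. So $F/\sigma$ decays rapidly on large contours that stay away from $\Gamma$. The residue theorem gives
\[
F(z)=\sum_\gamma\frac{F(\gamma)\sigma(z)}{\sigma'(\gamma)(z-\gamma)},
\]
and the bound follows term by term.
\end{proof}

\begin{lem}\label{ellH}
Let $H\in\cC$. On $\E_n$ we have $c\eta_n\bar H\le H\le C\bar H$. If $T'$ is parallel and self-adjoint of norm at most one, then $G=H(T'\cdot,\cdot)$ satisfies
\[
|dG(v)|\le Cr_n^{-1}\eta_n^{-1/2}H(v)\qquad(v\in V_n).
\]
\end{lem}

\begin{proof}
For a unit vector $v$ we have $H_{r_nz}(v)=|F(z)|^2e^{-\pi\alpha_n|z|^2}$ with $F$ entire. This function is $\Gamma$-periodic with mean $\bar H$. Cauchy's estimates give $|F(0)|^2+|F'(0)|^2\le C\bar H$. Lemma \ref{interp} gives $\bar H\le C\eta_n^{-1}|F(0)|^2$. Finally, $G_{r_nz}(v)=\langle T'F,F\rangle e^{-\pi\alpha_n|z|^2}$ has derivative at most $2|F(0)||F'(0)|$ at the origin, and the origin is arbitrary.
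\end{proof}

\begin{prop}\label{ellrig}
If $\theta$ is not rigid on $X$, then $\sum\eta_n<\infty$.
\end{prop}

\begin{proof}
Take $H$ and $T$ as in \eqref{spread}. Apply Lemma \ref{ellH} to $H$, $H(T\cdot,\cdot)$ and $H((1-T)\cdot,\cdot)$. This gives $1-o_n\ge c\eta_n$. So $\eta_n\to0$, and \eqref{eta} holds.

Let $N=n+3$ and $G=H((T-\lambda_N^-)\cdot,\cdot)$. This form is semipositive on $\E_N$. Put $\kappa=Cr_n/(r_N\sqrt{\eta_N})$ and $\tau_n=\kappa/\sqrt{\eta_n}$. By \eqref{cf} and \eqref{eta},
\[
\tau_n\le Ca_{2n+4}^{-1}(a_{2n+2}a_{2n+6})^{-1/2}=o(\eta_{n+1}).
\]
Lemma \ref{ellH} at level $N$ and Gr\"onwall's inequality give
\begin{equation}\label{gron}
|G_0(w)-G_{r_nz}(w)|\le(e^{\kappa|z|}-1)H_{r_nz}(w)\qquad(w\in V_N).
\end{equation}

The inclusion $\E_n\to\E_N$ is an entire map $\iota(z):V_n\to V_N$. Fix a unit vector $v\in V_n$, and put
\[
w(z)=\iota(r_nz)v\,e^{-\pi\alpha|z|^2/2},\qquad\alpha=r_n^2(\mu_N-\mu_n)\le1-\eta_n .
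\]
Since $G_0\ge0$ on $V_N$, Lemma \ref{interp} applies to $u(z)=G_0(w(z))^{1/2}$. From now on $G$ and $H$ denote the restrictions to $\E_n$. By \eqref{gron},
\[
|u(z)^2-G_{r_nz}(v)|\le(e^{\kappa|z|}-1)H_{r_nz}(v).
\]
Use this at the lattice points, where $G$ and $H$ take the same values as at $0$. Lemma \ref{interp} gives
\[
\sup_Du^2\le C\eta_n^{-1}\big(G_0(v)+\tau_nH_0(v)\big).
\]
On $D$ the error is at most $C\kappa\eta_n^{-1}H_0(v)$, by Lemma \ref{ellH}. So $\bar G$ obeys the same bound as $\sup_Du^2$. Divide by $H_0(v)\le C\bar H$, and minimize over $v$ and over the choice of origin:
\[
\lambda_n^--\lambda_N^-\ge c\eta_n\bar G/\bar H-\tau_n .
\]
The same argument applies to $G'=H((\lambda_N^+-T)\cdot,\cdot)$, and $\bar G+\bar G'=o_N\bar H$. Adding the two inequalities gives $o_{n+3}-o_n\ge c\eta_n-2\tau_n$ for large $n$. The left side is summable and $\tau_n=o(\eta_{n+1})$. Hence $\sum\eta_n<\infty$.
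\end{proof}

\subsection{Coherent states}
Now suppose that $\sum\eta_n<\infty$. Choose any stable bundles $\E_n$ of rank $r_n$ and degree $d_n$. By Riemann--Roch, $\Hom(\E_n,\E_{n+1})$ has dimension $b=a_{2n+2}$. Its nonzero elements are injective bundle maps, by Proposition \ref{cone}(1). Choose the first few $f_n$ arbitrarily, and let $n$ be large.

Let $\chi(m)=1$ for $m\in2\Gamma$, and $\chi(m)=-1$ for the other $m\in\Gamma$. Then $\chi(m)\chi(m')=(-1)^{[m,m']}\chi(m+m')$. Write $p'/q'=p_{2n-1}/q_{2n-1}$ and $t_n=q'/r_n$, and put
\[
W_m=\chi(m)^{p'q'}e^{-2\pi i[m,z]/r_n}U_{q'm}\qquad(m\in\Gamma).
\]
Since $\mu_nq'=p'-1/r_n$, these are unitary sections of $\End\E_n$, and
\[
W_mW_{m'}=e^{\pi it_n[m,m']}W_{m+m'}.
\]
They form an orthonormal basis for the inner product $r_n^{-1}\int\tr$. We write $G=\sum\hat G(m)W_m$ and use the norm $\|G\|_*=\sum(1+|m|)^2|\hat G(m)|$.

For a unitary character $u$ of $\Gamma$, put
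\[
G[u]=\sum_m\hat G(m)u(m),\qquad\Theta_u=\sum_m\chi(m)e^{-\pi|m|^2/2}\bar u(m)W_m .
\]
Then $\Theta_w[u]=\vartheta(u\bar w)$, where $\vartheta(u)=\sum\chi(m)e^{-\pi|m|^2/2}u(m)$. Poisson summation gives $\sum_\Gamma e^{-\pi|m|^2/2}=2\sum_{2\Gamma}e^{-\pi|m|^2/2}$, that is, $\vartheta(1)=0$. The sum of $\vartheta$ over the four real characters is positive. So we can fix a character $\nu$ of order two with $\vartheta(\nu)>0$.

\begin{lem}\label{coh}
There is a character $\zeta_n$ with the following property. For every character $u$ there are $f_u,f_{u\nu}\in\Hom(\E_n,\E_{n+1})$ such that, for all $G$ on $\E_{n+1}$ and $w\in\{u,u\nu\}$,
\[
\|f_w^*Gf_w-G[w]\Theta_{w\bar\zeta_n}\|_*\le C\eta_n\|G\|_*,\qquad\|f_{w\nu}^*Gf_w\|_*\le C\eta_n\|G\|_* .
\]
\end{lem}

\begin{proof}
Put $\epsilon=\mu_{n+1}-\mu_n=b/(r_nr_{n+1})$. Homomorphisms are entire matrix functions with weight $e^{-\pi\epsilon|z|^2}$. The magnetic translations
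\[
D_af(z)=e^{\pi\epsilon(\bar az-|a|^2/2)}f(z-a)
\]
satisfy $D_aD_{a'}=e^{\pi i\epsilon[a,a']}D_{a+a'}$. The Bergman projection of $e^{2\pi i[\xi,z]}f$ is $e^{-\pi|\xi|^2/2\epsilon}D_{\xi/\epsilon}f$.

Let $W'_k$ be the basis at level $n+1$, and let $\xi=m/r_n-k/r_{n+1}$. The holomorphic projection of $W_k'fW_m^*$ is then $\gamma(k,m)T_{k,m}f$, where
\[
T_{k,m}f=W'_k(0)(D_{\xi/\epsilon}f)W_m(0)^*,\qquad\gamma(k,m)=\exp\Big(-\frac{\pi r_{n+1}}{2br_n}\Big|m-\frac{r_nk}{r_{n+1}}\Big|^2\Big).
\]
The $T_{k,m}$ are unitary operators on $\Hom(\E_n,\E_{n+1})$. We have $t_{n+1}+r_n/(br_{n+1})=1/b$ and $r_{n+1}/(br_n)=1+t_n+1/b$. Therefore
\[
T_{k,m}T_{k',m'}=(-1)^{[m,m']}e^{\pi i[k-m,k'-m']/b}\,T_{k+k',m+m'} .
\]
So the $S_j=T_{j,0}$ satisfy the Weyl relations with parameter $1/b$ on a space of dimension $b$, and they act irreducibly. The operators $\chi(m)T_{m,m}$ commute with them, and so define a character $\zeta_n$. Hence $T_{k,m}=\chi(m)\zeta_n(m)S_{k-m}$, and
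\begin{equation}\label{coef}
\widehat{f'^*Gf}(m)=\chi(m)\zeta_n(m)\sum_k\hat G(k)\gamma(k,m)\langle S_{k-m}f,f'\rangle .
\end{equation}

Choose an oriented basis of $\Gamma$ with $\nu(j)=(-1)^{j_1}$. Up to a character, $S_j$ acts on functions on $\Z/b$ by
\[
S_j\psi(x)=e^{2\pi ij_1(x-j_2/2)/b}\psi(x-j_2).
\]
Let $\psi$ be the unit vector proportional to $\max(0,1-|x|/\sqrt b)$. Then $\|S_j\psi-\psi\|\le C|j|/\sqrt b$. The number $\langle S_j\psi,\psi\rangle$ is real because $\psi$ is even, so it equals $1+O(|j|^2/b)$. Replacing $\psi$ by $S_l\psi$ multiplies it by $e^{2\pi i[j,l]/b}$.

These characters are $O(1/b)$-dense. So suitable vectors $f_u,f_{u\nu}$ of the form $S_l\psi$ satisfy
\[
\langle S_jf_w,f_w\rangle=w(j)+O(|j|^2/b),\qquad\langle S_jf_w,f_{w\nu}\rangle=O(|j|/b).
\]
The second bound holds because the two supports are more than $b/4$ apart.

Insert these in \eqref{coef}, and recall that $1/b=O(\eta_n)$. For $|k|\le b$ we have
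\[
|\gamma(k,m)-e^{-\pi|m|^2/2}|\le C\eta_n(1+|k|)e^{-c|m|^2}.
\]
For $|k|>b$ we have $\sum_m(1+|m|)^2\gamma(k,m)\le C|k|^2/b^2$, so both the actual and the approximate contribution of $\hat G(k)$ are $O(\eta_n|k|^2|\hat G(k)|)$. Summing over $k$ and $m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{ellrig}, it remains to treat the case $\sum\eta_n<\infty$. Choose characters with $u_{n+1}=u_n\nu\zeta_{n+1}$, and set $f_n=f_{u_n}+f_{u_n\nu}$. On $\E_n$ put $\Theta^+_n=\Theta_{u_n\bar\zeta_n}$ and $\Theta_n^-=\Theta_{u_n\nu\bar\zeta_n}$. Define
\[
L_nG=\frac{f_n^*Gf_n}{\vartheta(\nu)},\qquad L_n^0G=\frac{G[u_n]\Theta_n^++G[u_n\nu]\Theta^-_n}{\vartheta(\nu)} .
\]
Since $\vartheta(1)=0$, we have $L_n^0\Theta^\pm_{n+1}=\Theta_n^\pm$. So all products $L_n^0\cdots L_N^0$ are uniformly bounded. Lemma \ref{coh} gives $\|L_n-L_n^0\|\le C\eta_n$. Therefore
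\[
\|L_n\cdots L_N-L_n^0\cdots L^0_N\|\le C\sum_{j\ge n}\eta_j .
\]

Let $G_N^+$ and $G_N^-$ be the pullbacks of $h_{N+1}$ by $f_{u_N}$ and $f_{u_N\nu}$. By Lemma \ref{coh}, $G_N^\pm=\Theta_N^\pm+O(\eta_N)$, and the pullback of $h_{N+1}$ by $f_N$ is $G_N^++G_N^-+O(\eta_N)$. So the sequences $L_n\cdots L_{N-1}G_N^\pm$ are Cauchy.

By Proposition \ref{cone}, their limits define elements $G^\pm\in\cC$. Up to a constant factor, $G^\pm$ equals $\Theta_n^\pm+o(1)$ on $\E_n$. Hence $G^+$ and $G^-$ are linearly independent. The rescaled $h_N$ converge to $G^++G^-$, whose completion is decomposable by Lemma \ref{ext}.
\end{proof}

\begin{rem}
Take instead $f_n=f_{u_n}+2^{(-1)^n/2}f_{u_n\nu}$. The products remain bounded, and the same proof gives non-proportional limits of $h_N$ along even and odd $N$. So the limit metric of \cite{LM1} can depend on the subsequence.
\end{rem}

\section{A Harnack inequality and rigidity in higher genus}\label{s4}

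The main estimate of this section compares two metrics with small defect. Its leading constant does not depend on $X$.

\begin{thm}\label{harnack}
Let $H$ and $H'=He^s$ be metrics on a bundle of rank $r=r_n$ and degree $d_n$. Suppose that $\int|K_H|_1\le\tau$, $\int|K_{H'}|_1\le\tau$ and $r\tau\le c$. Then
\[
\int_X\osc s\le2r\tau(\log r+C).
\]
\end{thm}

\begin{lem}\label{hol}
Let $S$ be a smooth subbundle of rank $k$, let $D\subset X$ be a disc, and put $L=\int_{\partial D}|\nabla\pi|$. The holonomy of $\det S$ around $\partial D$ is
\[
e^{2\pi ik\theta\operatorname{vol}(D)}+O\Big(L^2+\int_D|K_H|_1\Big).
\]
\end{lem}

\begin{proof}
The holonomy of the $k$-th exterior power of the ambient bundle differs from this scalar by $O(\int_D|K_H|_1)$ in operator norm. Let $e$ be a unit section of $\det S$ along $\partial D$, parallel for the induced connection. In a parallel frame of the ambient bundle, $\dot e\perp e$ and $|\dot e|\le C|\nabla\pi|$. So $\frac d{dt}\langle e(t),e(0)\rangle=\langle\dot e(t),e(0)-e(t)\rangle$ has integral $O(L^2)$.
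\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Hermitian matrices with a multiple eigenvalue have codimension three. After a $C^2$-small perturbation, we may assume that the eigenvalues $\lambda_1>\dots>\lambda_r$ of $s$ are simple everywhere.

Fix $0<k<r$. Let $S$ be the sum of the first $k$ eigenlines. Put $\sigma_k=\lambda_1+\dots+\lambda_k$ and $\gamma=\lambda_k-\lambda_{k+1}$. The splitting $S\oplus S^\perp$ is orthogonal for both metrics. Passing from $H$ to $H'$ multiplies $|b|^2$ by at least $e^\gamma$, and $|b'|^2$ by at most $e^{-\gamma}$. Subtracting the traces of \eqref{gauss} for the two metrics gives
\begin{equation}\label{sig}
\Delta\sigma_k\ge\tr\pi(K_{H'}-K_H)+(1-e^{-\gamma})(|b|^2+|b'|^2).
\end{equation}
Both defects have total trace $\delta_n$. So the positive part of $K_H$ and the negative part of $K_{H'}$ together have total trace at most $\tau$. Hence
\begin{equation}\label{en}
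\int(1-e^{-\gamma})(|b|^2+|b'|^2)\le\tau,\qquad\int|\Delta\sigma_k|\le4\tau .
\end{equation}
Since $\gamma=2\sigma_k-\sigma_{k-1}-\sigma_{k+1}$, we get $\int|\Delta\gamma|\le16\tau$. Let $\bar\gamma$ be the mean of $\gamma$. Green's representation and integration by parts give
\[
\int\big(|\gamma-\bar\gamma|+|\nabla\gamma|\big)\le C\tau,\qquad\int_{t_1<\gamma<t_2}|\nabla\gamma|^2\le C\tau(t_2-t_1).
\]

Suppose that $z=\bar\gamma/\tau$ exceeds a large constant. Put $w=\tau\sqrt z$, $t_1=\bar\gamma-2w$ and $t_2=\bar\gamma-w$. By \eqref{en},
\[
P:=\int_{\gamma>t_1}(|b|^2+|b'|^2)\le\tau/t_1+\tau .
\]
By the coarea formula and the Cauchy--Schwarz inequality, there is a regular value $t\in(t_1,t_2)$ with the following properties. The curve $\{\gamma=t\}$ has length at most $Cz^{-1/2}$, and
\[
\Big(\int_{\gamma=t}|\nabla\pi|\Big)^2\le C\tau P/w=CPz^{-1/2}.
\]
Each component of this curve bounds a small disc. Remove the maximal such discs from $X$. The remainder $\Omega$ is connected and has volume greater than $1/2$. The set $\{\gamma\le t\}$ has volume at most $Cz^{-1/2}$, so $\gamma\ge t$ on $\Omega$.

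Now apply Stokes' theorem to $\det S$ over $\Omega$. Its curvature is given by \eqref{gauss}, and its boundary holonomies by Lemma \ref{hol}. We obtain
\[
\dz{k\theta}\le P(1+Cz^{-1/2})+C\tau .
\]
Put $y=\dz{k\mu_n}\ge1/r$. Since $\delta_n\le\tau$, it follows that
\[
y-C\tau\le z^{-1}(1+Cz^{-1/2}).
\]
As $r\tau$ is small, this gives first $z\le C/y$ and then
\[
z\le y^{-1}+C\tau y^{-2}+Cy^{-1/2}.
\]
The last bound also holds when $z$ is bounded. Sum it over $k$ and use \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Suppose that $\theta$ is not rigid, and take $H$ and $T$ as in \eqref{spread}. Let $\mathcal N=\{n:r_n^{-\alpha_n}\ge n^{-2}\}$. We show that $\sum_{n\in\mathcal N}r_n^{-\alpha_n}<\infty$, and may assume that $\mathcal N$ is infinite.

For $n\in\mathcal N$ we have $\alpha_n\le C\log n/n$, and $\delta_n/\delta_{n-1}\le3\alpha_n$ by \eqref{cf}. Let $n\in\mathcal N$ be large, and let $N$ be the sixth element of $\mathcal N$ after $n$. Then $\delta_N\le n^{-5}\delta_n$. With $\epsilon=n^{-2}$, put
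\[
T_1=T-\lambda_N^-+\epsilon,\qquad T_2=\lambda_N^++\epsilon-T,\qquad G_j=H(T_j\cdot,\cdot).
\]
On $\E_N$ we have $\epsilon H\le G_j\le2H$.

Locally $G_j=e^{-\theta\varphi}\Phi^*T_j\Phi$ with $T_j$ constant. At a given point, choose a holomorphic frame of $\E_N$ in which $\Phi$ is isometric and $\partial\Phi$ is normal to $\E_N$. The defect of $G_j$ on $\E_N$ is then
\[
B^{-1}(\partial\Phi)^*\big(T_j-T_j\Phi B^{-1}\Phi^*T_j\big)\partial\Phi,\qquad B=\Phi^*T_j\Phi .
\]
Its trace norm has integral at most $C\delta_N/\epsilon^2\le C\delta_n/n$. By \eqref{gauss}, the negative part of the defect of $G_j$ on $\E_n$ obeys the same bound. So Theorem \ref{harnack} applies to $G_1$ and $G_2$ on $\E_n$, with $\tau=\delta_n(1+C/n)$. It gives a point $x$ at which
\[
\frac{(\lambda_n^+(x)-\lambda_N^-+\epsilon)(\lambda_N^++\epsilon-\lambda_n^-(x))}{(\lambda_n^-(x)-\lambda_N^-+\epsilon)(\lambda_N^++\epsilon-\lambda_n^+(x))}\le Cr_n^{2\alpha_n}.
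\]
The numerator tends to $1$. So the two factors of the denominator have sum at least $cr_n^{-\alpha_n}$. By \eqref{spread},
\[
cr_n^{-\alpha_n}\le o_N-o_n+2n^{-2}+C\sqrt{\delta_n}.
\]
The right side is summable over $\mathcal N$, because each index lies in at most six of the intervals $[n,N)$.
\end{proof}

\section{Correcting approximate solutions}\label{s5}

In this section $n$ is large, $E$ is a holomorphic bundle of rank $r=r_n$ and degree $d_n$, and $t\in[\mu_n,\theta]$. Let $j^L,j^R$ be smooth injections of Hermitian bundles into $E$. Let $c^L,c^R\ge0$ satisfy $c^L+c^R=\delta_n^t$. For a metric $H$ on $E$ put
\begin{equation}\label{Xi}
\Xi(H)=c^L\frac{j^Lj^{L*}}{|j^L|^2}+c^R\frac{j^Rj^{R*}}{|j^R|^2},
\end{equation}
where adjoints and pointwise norms are taken for $H$.

\begin{thm}\label{corr}
Let $1/r\le\epsilon\le c/\log r$. Let $\tilde H$ be a metric with $K^t_{\tilde H}=\Xi(\tilde H)+e$. Suppose that $\|e\|\le\epsilon$ and that
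\begin{equation}\label{weak}
\Big|\int\tr(es)\Big|\le\epsilon\big(r^{-1/2}\|\dbar s\|+r^{-1}\|s\|_\infty\big)
\end{equation}
for all self-adjoint $s$. Then $E$ is stable, and $K^t_H=\Xi(H)$ has a solution $H=\tilde He^s$ with
\[
\|s\|_\infty\le C\epsilon\log r,\qquad\|\dbar s\|\le Cr^{-1/2}.
\]
\end{thm}

The proof needs a Sobolev inequality, an existence statement and an energy estimate.

\begin{lem}\label{sob}
If $K_H^t\ge0$, then $\int(\osc u)^2\le Cr\log r\,\|\dbar u\|^2$ for all self-adjoint $u$.
\end{lem}

\begin{proof}
Cut $X$ into a polygon along $2g$ standard loops based at $x$. Let $U_i$ be their holonomies. Let $\pi_k$ project on the first $k$ eigenvectors of $u(x)$, and let $v$ be the wedge product of these vectors. Put $\epsilon_k^2=\sum_i|[\pi_k,U_i]|^2$.

Each $\Lambda^kU_i$ preserves $\C v\oplus v^\perp$ up to an error $O(\epsilon_k)$. The holonomy $U$ around the polygon is a product of commutators of the $U_i$. Hence $\langle\Lambda^kU\,v,v\rangle=1+O(\epsilon_k^2)$.

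On the other hand, $\Lambda^kU$ is the ordered exponential of the curvature. The defect of $\Lambda^kE$ lies between $0$ and $\tr K^t_H$. So
\[
\langle\Lambda^kU\,v,v\rangle=e^{2\pi i(kt-\tau)}+O(\delta_n^2)\qquad\text{for some }\tau\in[0,\delta_n^t].
\]
Lemma \ref{arith} now gives $\epsilon_k^2\ge c\dz{k\mu_n}$.

Let $\gamma_k$ be the gaps between consecutive eigenvalues of $u(x)$. In an eigenbasis one sees that $\sum_k\gamma_k^2\epsilon_k^2\le\sum_i|[u(x),U_i]|^2$. The right side is at most $C$ times the integral of $|\nabla u|^2$ over the loops. By \eqref{sums} and the Cauchy--Schwarz inequality, $(\osc u(x))^2$ is at most $Cr\log r$ times this integral. Finally, average over a compact family of diffeomorphisms under which the image of each point has a density bounded above and below.
\end{proof}

\begin{lem}\label{exist}
Let $E$ be stable. Let $\Xi(H)$ be any smooth, scale-invariant, fibrewise function of $H$ that is self-adjoint and semipositive, with trace identically $\delta_n^t$. Then $K_H^t=\Xi(H)$ has a smooth solution.
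\end{lem}

\begin{proof}
Fix $\det H$ to be Hermitian--Einstein, which solves the trace part. Deform $\Xi$ linearly to $\delta_n^t\,\mathrm{Id}/r$. For the latter, the Hermitian--Einstein metric is the unique solution, and it is nondegenerate. By Leray--Schauder theory it suffices to bound all solutions along the deformation in $W^{2,p}$.

We argue as in \cite{Don}. A sequence of solutions has bounded curvature. By Uhlenbeck compactness \cite{Uhl}, a subsequence of the Chern connections converges weakly in $W^{1,p}$, modulo unitary gauge, to a connection on a holomorphic bundle $E'$. This limit has $K^t\ge0$. The rescaled complex gauge transformations converge to a nonzero holomorphic map $E\to E'$.

By \eqref{gauss}, its image has slope at most $t$. So the map is injective by Lemma \ref{arith}, and it is an isomorphism because the degrees agree. Hence the gauge transformations of determinant one, their inverses, and the metrics stay bounded.
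\end{proof}

\begin{lem}\label{tanh}
Let $\tilde H$ and $H=\tilde He^s$ be metrics on any bundle. Suppose that $|K^t_H|_{op}$ and $|K^t_{\tilde H}|_{op}$ are $O(\epsilon)$ in $L^2$. After rescaling $H$, the endomorphism $u=\tanh s$ satisfies
\[
\|u\|_\infty\le\int\osc u+C\epsilon,\qquad\|\dbar u\|^2_H+\|\dbar u\|_{\tilde H}^2\le C\int\tr\big((K^t_{\tilde H}-K^t_H)u\big).
\]
\end{lem}

\begin{proof}
By \eqref{sig} with $k=1$ and approximation, $\Delta\lambda_{\max}(s)\ge-|K^t_H|_{op}-|K^t_{\tilde H}|_{op}$. The same holds for $-\lambda_{\min}(s)$. By Green's representation, each of these functions exceeds its mean by at most $C\epsilon$. So each is within $C\epsilon$ of its mean in $L^1$. Rescale $H$ to make the two means equal. The first inequality follows.

In an eigenbasis of $s$, the standard identity of \cite{UY,Sim} gives
\[
\int\tr\big((K^t_{\tilde H}-K^t_H)u\big)=\int\sum_{i,j}\frac{(e^{\lambda_i-\lambda_j}-1)(u_i-u_j)}{(\lambda_i-\lambda_j)^2}\,|(\dbar s)_{ij}|_{\tilde H}^2 .
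\]
Now use $|e^x-1|\ge c(1+e^x)\min(|x|,2)$ and $|u_i-u_j|\le\min(|\lambda_i-\lambda_j|,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Let $S$ be a holomorphic subbundle of rank $0<k<r$. Put $\tau=\int\tr\pi\,\Xi(\tilde H)\in[0,\delta_n^t]$. By \eqref{gauss} and \eqref{weak},
\[
kt-\tau-\deg S=\|\dbar\pi\|^2+\int\tr(e\pi)\ge-2\epsilon/r .
\]
By Lemma \ref{arith}, the left side has absolute value at least $1/(2r)$, and it has the sign of $k\mu_n-\deg S$. So $E$ is stable.

Let $H=\tilde He^s$ be a solution from Lemma \ref{exist}, and let $u=\tanh s$ be as in Lemma \ref{tanh}. Both $e^x$ and $\tanh x$ are increasing. By Chebyshev's inequality, at each point
\[
\frac{\tr(j^*e^suj)}{\tr(j^*e^sj)}\ge\frac{\tr(j^*uj)}{\tr(j^*j)} .
\]
Hence $\tr(\Xi(H)u)\ge\tr(\Xi(\tilde H)u)$. Lemma \ref{tanh} and \eqref{weak} now give
\[
r\big(\|\dbar u\|_H^2+\|\dbar u\|^2_{\tilde H}\big)\le C(\epsilon^2+\epsilon\|u\|_\infty).
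\]
Lemma \ref{sob} for $H$ gives $\|u\|_\infty^2\le C\log r\,(\epsilon^2+\epsilon\|u\|_\infty)$. So $\|u\|_\infty\le C\epsilon\log r$, and both estimates for $s$ follow.
\end{proof}

\section{Non-rigidity in higher genus}\label{s6}

We now prove Theorem \ref{C}(2). Convergence of the series gives $a_{2n+1}\le\log r_n$ for large $n$. Together with $a_{2n}=O(n^A)$, this yields
\[
cn\le\log r_n\le Cn\log n,\qquad r_{n+1}/r_n+1/\alpha_n\le n^C,\qquad\dz{k\theta}\ge ck^{-2}.
\]
Throughout we put $\eps_n=e^{-\sqrt n}$. The bundle $\E_{n+1}$ will be an extension of a long chain of stable bundles by $\E_n\oplus\E_n$, and $f_n$ will be the diagonal map.

\subsection{Blocks and ports}
Fix a small $c_0$ and a large $C_0$.

\begin{defn}
A \emph{block} is a Hermitian--Einstein bundle $M$ with $|\mu(M)-\theta|\le c_0$, such that $\|u-\bar u\|\le C_0\|\dbar u\|$ for all sections $u$ of $\End M$. Here $\bar u$ is the orthogonal projection to the constant scalars. The block is \emph{separated} from a Hermitian holomorphic bundle $F$ if $\|u\|\le C_0\|\dbar u\|$ for all sections of $\Hom(M,F)$ and $\Hom(F,M)$.
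\end{defn}

Blocks are stable. Since $g\ge2$, Riemann--Roch gives a harmonic $(0,1)$-form $b$ with $\|b\|=1$ between any two blocks. Its $C^k$ norms are bounded independently of the ranks.

\begin{lem}\label{blocks}
Let $q$ be large and $|d/q-\theta|\le c_0$. Let $F$ have rank at most $e^{\sqrt q}$ and satisfy $|K_F|_{op}\le c_0$. Then there is a block of rank $q$ and degree $d$ that is separated from $F$.
\end{lem}

\begin{proof}
Let $B_1,B_2$ be the holonomies of $F$ along the first two standard loops. Let $U_1,U_2\in U(q)$ be independent Haar unitaries. We use two known facts, each valid with probability tending to one as $q\to\infty$.

First, $\sum_i(U_i\otimes\bar U_i+U_i^*\otimes\bar U_i^*)$ has norm at most $2\sqrt3+o(1)$ on traceless matrices \cite{Has}. Second, $\sum_i(U_i\otimes\bar B_i+U_i^*\otimes\bar B_i^*)$ has norm at most $2\sqrt3+o(1)$. This is \cite[Theorem 1.5]{CGV}, which allows matrix coefficients of dimension $e^{o(q/\log^2q)}$; the corresponding free operator has norm $2\sqrt3$ by Fell's absorption principle and Kesten's theorem.

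Since $2\sqrt3<4$, we can choose the $U_i$ with $\sum|U_iT-TB_i|^2\ge c|T|^2$ for all $T$, and $\sum|[U_i,T]|^2\ge c|T|^2$ for traceless $T$. Every element of $SU(q)$ is a commutator. So we can use the second handle to solve the surface relation. This gives a Hermitian--Einstein bundle $M$ of degree $d$ with these two holonomies.

The curvature of $\Hom(F,M)$ is $O(c_0)$. In a radial gauge on the cut polygon, the connection form is $O(c_0)$, and two of the side identifications are within $O(c_0)$ of $T\mapsto U_iTB_i^{-1}$. The Poincar\'e and trace inequalities on the polygon give $\|u\|\le C\|\nabla u\|+Cc_0\|u\|$. Also $\|\nabla u\|^2\le2\|\dbar u\|^2+Cc_0\|u\|^2$. This proves the estimate when $c_0$ is small. The bundles $\Hom(M,F)$ and $\End M$ are treated in the same way.
\end{proof}

\begin{defn}
Let $j:M\to(E,H)$ be a smooth injection of a block. Its \emph{height} $y$ is defined by $\|j\|^2=e^y\rk M$. Put $\hj=e^{-y/2}j$. We call $j$ an \emph{$\eta$-port} if $\|\hj\|_\infty\le2$ and $\|\nabla\hj\|\le\eta$.
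\end{defn}

For an $\eta$-port, the definition of a block gives $\|\hj^*\hj-1\|\le C\eta$. For self-adjoint $s$ and $\sigma=\hj^*s\hj$, it also gives $\|\sigma-\bar\sigma\|\le C(\|\dbar s\|+\eta\|s\|_\infty)$. Consequently, for every section $D$ of $\End M$ with $\int\tr D=1$ and $\|D\|\le C$,
\begin{equation}\label{port}
\int\tr\Big[\Big(\hj D\hj^*-\frac{jj^*}{|j|^2}\Big)s\Big]=O\big(\|\dbar s\|+\eta\|s\|_\infty\big).
\end{equation}
Indeed, both terms equal $\bar\sigma$ up to this error.

\subsection{Chains}

\begin{lem}\label{chain}
Let $M_1,\dots,M_J$ be pairwise separated blocks. Let $x_1,\dots,x_{J-1}$ be real numbers with $0<|x_k|\le\eps\le c$. There is a holomorphic structure $P$ on $\bigoplus M_i$ with the following property.

Let $\phi_k/x_k\in[1/2,2]$, and put $\phi_0=\phi_J=0$. Then $P$ has a metric and an isometry $e^{u/2}e^{\psi/2}:P\to\bigoplus M_i$, where $\psi$ is a constant scalar $\psi_i$ on each $M_i$. This isometry takes the Chern connection to $\nabla_0+a$, where $\nabla_0$ is the direct sum connection, and:
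\begin{enumerate}
\item the defect $K^t$ of $\nabla_0+a$ is block diagonal and a constant scalar on each $M_i$, with trace $t\rk M_i-\deg M_i-\phi_i+\phi_{i-1}$;
\item in each row and each column of blocks of $u$, $\nabla_0u$ and $a$, the sup norms of $|\cdot|$ have sum at most $C\sqrt\eps$;
\item $\psi_k-\psi_{k+1}=\sgn(x_k)\log(\phi_k/x_k)+O(\max_i|\phi_i-x_i|)$.
\end{enumerate}
The constants do not depend on $J$.
\end{lem}

\begin{proof}
Choose unit harmonic forms $b_k$, mapping $M_{k+1}$ to $M_k$ if $x_k>0$, and $M_k$ to $M_{k+1}$ otherwise. For $z\in\C^{J-1}$ put $\dbar_z=\dbar_0+\sum z_kb_k$. On block matrices use the norm
\[
N_l(u)=\max\Big(\sup_i\sum_j,\ \sup_j\sum_i\Big)\,(1+|i-j|)\,\|u_{ij}\|_{W^{l,2}} .
\]
Multiplication obeys the usual Sobolev bounds, with constants independent of $J$ and of the ranks.

Let $\nabla_0+a$ be the unitary connection with $(0,1)$-part $e^{u/2}\dbar_ze^{-u/2}$. We look for $u$ with $\int\tr u_{ii}=0$ such that the curvature is a constant scalar on each block and has no off-diagonal part. This equation depends holomorphically on $(z,\bar z,u)$, if $\bar z$ is treated as an independent variable. Its linearization in $z$ at the origin vanishes, because the $b_k$ are harmonic. Its linearization in $u$ is a multiple of $\nabla_0^*\nabla_0$, acting entry by entry. As the blocks are pairwise separated, the inverse is uniformly bounded from $N_1$ to $N_3$.

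The implicit function theorem gives a holomorphic solution on a polydisc of fixed radius, with $N_3(u)=O(\max|z_k|^2)$. By uniqueness it is self-adjoint when $\bar z$ is the conjugate of $z$. By \eqref{gauss}, statement (1) holds with
\[
\phi_k=\sum_{i\le k<j}\big(\|a^{0,1}_{ij}\|^2-\|a^{0,1}_{ji}\|^2\big).
\]
This is a holomorphic function on the polydisc, and the weight in $N_l$ makes it bounded.

Rotating a variable $z_i$ is a unitary change of gauge. So $\phi_k$ is a bounded holomorphic function of the $y_i=z_i\bar z_i$. It vanishes when $y_k=0$, since the solution then splits. Its leading term is $\sgn(x_k)y_k$. Hence
\[
\phi_k=\sgn(x_k)\,y_k\,(1+e_k(y)),\qquad e_k(0)=0 .
\]
By Cauchy's estimates, $e_k$ is $C$-Lipschitz for the sup norm on a smaller polydisc. The contraction principle solves these equations for $y=y(\phi)$, and $\log(y_k/|\phi_k|)$ is $C$-Lipschitz in $\phi$.

Let $P$ be defined by $z_k=y_k(x)^{1/2}$. Conjugation by $e^{\psi/2}$ takes it to the structure with $z_k=y_k(\phi)^{1/2}$, provided that $\psi_k-\psi_{k+1}=\sgn(x_k)\log(y_k(\phi)/y_k(x))$. This proves (2) and (3).
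\end{proof}

\subsection{Construction of the tower}
Call $n$ \emph{critical} if $a_{2n+1}\ge\sqrt n$. Choose a large $n_0$ with $r_{n_0+1}\ge\sqrt5\,r_{n_0}$. Given $n_k$, put $L=\lceil n_k^{1/5}\rceil$. If $(n_k,n_k+3L]$ contains a critical number, let $n_{k+1}$ be the first one. Otherwise choose $n_{k+1}\in\{n_k+L,n_k+L+1\}$ with $r_{n_{k+1}+1}\ge\sqrt5\,r_{n_{k+1}}$. These choices are possible by \eqref{cf}.

Let $m=n_k$ and $n=n_{k+1}$. Then $n-m=O(m^{1/5})$, and no number strictly between $m$ and $n$ is critical. Moreover,
\begin{equation}\label{leaf}
\frac{2^{i-m}r_m}{r_i}\le\frac9{10}\quad(m<i\le n),\qquad\frac{2^{n-m}r_m}{r_n}\le\frac C{\sqrt n}\quad\text{if $n$ is critical and $k\ge1$}.
\end{equation}
The second bound holds because either $m$ is critical or $n-m\ge cm^{1/5}$.

A \emph{state} at level $n$ is a triple $(t,c^L,c^R)$ with $\max(\mu_n,t_0)\le t\le\theta$, $c^L,c^R\ge0$ and $c^L+c^R=\delta_n^t$. The number $t_0<\theta$ is fixed below. For each $n\ge n_0$ we construct a stable bundle $\E_n$, injections $j_n^L,j_n^R$ of blocks into it, and a metric $H_n$ for each state. They will have the following properties.
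\begin{enumerate}
\item[(a)] $K^t_{H_n}=\Xi(H_n)$, with $\Xi$ as in \eqref{Xi}. For $n=n_0$ we allow an error of pointwise trace norm at most $r_n^{-3/2}$.
\item[(b)] $j_n^L$ and $j_n^R$ are $\eps_n^{1/4}$-ports for $H_n$.
\item[(c)] Let $M$ be a block separated from $(\E_{n_0},H_{n_0})$ and from all blocks used so far. Then $\|u\|\le2C_0\|\dbar u\|$ for sections of $\Hom(M,\E_n)$.
\end{enumerate}

\medskip\noindent\emph{The first bundle.}
Let $n=n_0$. Take any tower up to $\E_{n-1}$. Take a block $M$ of rank $r_n-r_{n-1}$ and degree $d_n-d_{n-1}$; its slope is $p_{2n-1}/q_{2n-1}$. Let $\E_n$ be a nonsplit extension of $M$ by $\E_{n-1}$.

We check that $\E_n$ is stable. Write $\delta(S)=\theta\rk S-\deg S$. By Lemma \ref{arith}, it suffices to show that $\delta(S)>0$ for all nonzero subbundles $S$. By the same lemma, nonzero subsheaves of $\E_{n-1}$ have $\delta\ge\delta_{n-1}$. Proper nonzero subsheaves of $M$ have $\delta>0$, because no fraction in $[\mu_n,\mu(M))$ has denominator less than $r_n$. If $S$ surjects onto $M$, it meets $\E_{n-1}$ nontrivially, so $\delta(S)\ge\delta_{n-1}+\delta(M)=\delta_n$. This covers all cases.

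By Lemma \ref{exist} we can solve $K_H=\delta_n\pi^\perp/\rk M$, where $\pi^\perp$ projects on $\E_{n-1}^\perp$. By \eqref{gauss} and Lemma \ref{reg}, the second fundamental form of $\E_{n-1}$ satisfies $|b|^2\le C\delta_{n-1}$. So the quotient metric on $M$ has $|K^{\mu(M)}|_1\le C\delta_{n-1}$.

Write the quotient metric as $e^s$ times the Hermitian--Einstein metric of $M$. Lemma \ref{tanh} and the definition of a block give $\|\dbar u\|^2\le C\delta_{n-1}\|u-\bar u\|\le C\delta_{n-1}\|\dbar u\|$. Hence $\|s\|_\infty+\|\dbar s\|\le C\delta_{n-1}$ after rescaling.

The orthogonal splitting $j:M\to\E_n$ is therefore an $O(\sqrt{\delta_{n-1}})$-port, and $K_H=\delta_njj^*/|j|^2+O(\delta_{n-1}^2)$ in trace norm. Put $j_n^L=j_n^R=j$ and $H_n=H$ in all states. Then (a)--(c) hold if $t_0$ is close enough to $\theta$.

\medskip\noindent\emph{The chain.}
For $0<k<r_n$ let $x_n(k)\in(-\frac12,\frac12]$ be congruent to $k\mu_n$ modulo $1$. In a given state put
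\[
\phi_n(k)=x_n(k)+k\delta_n^t/r_n-c^L\equiv kt-c^L\pmod1 .
\]
By Lemma \ref{arith}, $\phi_n(k)/x_n(k)\in[1/2,2]$.

Suppose that level $n$ is constructed. Write $r=r_{n+1}$, $x=x_{n+1}$ and $\phi=\phi_{n+1}$. Let $k_0=r_n$ and $k_J=r-r_n$. Let $k_1<\dots<k_{J-1}$ be the integers strictly between them with $|x(k)|\le\eps_n$. By the Diophantine bounds above, $\eps_n^{-1/3}\le k_i-k_{i-1}\le\eps_n^{-2}$. Since $k_J-k_0\ge q_{2n-1}$, we have $J\ge2$.

Use Lemma \ref{blocks} to choose successively blocks $M_i$ with
\[
\rk M_i=k_i-k_{i-1},\qquad\deg M_i=(k_i-k_{i-1})\mu_{n+1}-x(k_i)+x(k_{i-1}).
\]
We take each one separated from $(\E_{n_0},H_{n_0})$ and from all earlier blocks. Let $P$ be the chain of Lemma \ref{chain} for the numbers $x(k_i)$. In a state $(t,c^L,c^R)$ of level $n+1$, give it the metric associated with the numbers $\phi(k_i)$.

The defect $K^t$ of $P$ vanishes on the inner blocks. Its traces on $M_1$ and $M_J$ are $c^L-\delta_n^t$ and $c^R-\delta_n^t$. Let $\ell_1,\ell_J$ be the smooth projections of $P$ on the end blocks. By Lemma \ref{chain}(2), the inclusion of $M_1$ and the map $\ell_1^*$ are $O(\sqrt{\eps_n})$-ports. Their heights are $\psi_1$ and $-\psi_1$, up to $O(\sqrt{\eps_n})$. After normalization, both are $O(\sqrt{\eps_n})$-close to the standard inclusion in the unitary gauge of that lemma. The same holds for $M_J$.

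\medskip\noindent\emph{The extension.}
Let $A$ and $B$ be two copies of $\E_n$. Define $\E_{n+1}$ to be $A\oplus P\oplus B$, with the off-diagonal term $\beta=\beta_A+\beta_B$ added to $\dbar$. Here
\[
\beta_A=j_n^R\,b_A\,\ell_1:P\to A,\qquad\beta_B=j_n^L\,b_B\,\ell_J:P\to B,
\]
and $b_A,b_B$ are unit harmonic forms between the relevant blocks. Let $\iota_A,\iota_B:\E_n\to\E_{n+1}$ be the two holomorphic inclusions, and put $f_n=\iota_A+\iota_B$. There are two kinds of step.

\begin{itemize}
\item \emph{First kind: $n$ is one of the $n_k$.} The new ports $j^L_{n+1},j^R_{n+1}$ are the inclusions of $M_1$ and $M_J$. Put $\phi_A=\phi_B=\delta_n^t$.
\item \emph{Second kind: all other $n$.} The new ports are $\iota_Aj_n^L$ and $\iota_Bj_n^R$. Put $\phi_A=\delta_n^t-c^L$ and $\phi_B=\delta_n^t-c^R$.
\end{itemize}
In both cases $\delta_n/2\le\phi_A,\phi_B\le\delta_n$. Give $A$ the metric $H_n$ in the state $(t,\delta_n^t-\phi_A,\phi_A)$, scaled so that $j_n^R$ has height $\psi_1+\log\phi_A$. Give $B$ the metric $H_n$ in the state $(t,\phi_B,\delta_n^t-\phi_B)$, scaled so that $j_n^L$ has height $\psi_J+\log\phi_B$. Let $\tilde H$ be the orthogonal sum of the three metrics.

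\begin{prop}\label{step}
The bundle $\E_{n+1}$ is stable. In each state it has a metric $H_{n+1}=\tilde He^s$ that satisfies (a)--(c), with $\|s\|_\infty\le\eps_n^{1/5}$.
\end{prop}

\begin{proof}
Put $\eta=\eps_n^{1/4}$, and let $\dbar'$ be the direct sum operator. Then
\[
\|\dbar's\|\le\|\dbar s\|+C\sqrt{\delta_n}\|s\|_\infty,\qquad\delta_n\le n^C/r,\qquad\sqrt{\delta_n}\le\eta .
\]
The defect of $\tilde H$ is the sum of the three defects, of $\beta^*\beta-\beta\beta^*$, and of off-diagonal terms given by $\partial\beta$ and its adjoint. We verify \eqref{weak} for $e=K^t_{\tilde H}-\Xi(\tilde H)$, with $\epsilon=n^C\eta$.

Consider the diagonal terms first. Let $\hj$ and $\hat\ell^*$ be the normalizations of $j_n^R$ and $\ell_1^*$. Up to errors of integrated trace norm $O(\eta\delta_n)$,
\[
\beta_A\beta_A^*=\phi_A\,\hj\,b_Ab_A^*\,\hj^*,\qquad\beta_A^*\beta_A=\phi_A\,\hat\ell^*b_A^*b_A\hat\ell .
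\]
The same holds for $B$. The cross term $\beta_A\beta_B^*$ is an error of the same size, because $J\ge2$.

By \eqref{port}, the term $-\beta_A\beta_A^*$ cancels the source of mass $\phi_A$ at the right port of $A$. The term $\beta_A^*\beta_A$ changes the mass on $M_1$ to $c^L-\delta_n^t+\phi_A$. This is $c^L$ in a step of the first kind. It is $0$ in a step of the second kind, and then the left port of $A$ carries the mass $c^L$. The same happens on the right. So the diagonal terms add up to $\Xi(\tilde H)$, with an error whose pairing with $s$ is
\[
O\big(\delta_n(\|\dbar s\|+\eta\|s\|_\infty)\big).
\]
The error allowed in (a) is of this form as well.

For the off-diagonal terms, $\partial b_A=\partial b_B=0$ gives $\|\partial\beta\|\le C\eta\sqrt{\delta_n}$. This form pairs only with the component $s'$ of $s$ in $\Hom(P,A\oplus B)$. By (c) and Lemma \ref{chain}(2), $\|s'\|\le C\|\dbar's\|$. So the pairing is
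\[
O\big(\eta\sqrt{\delta_n}\,\|\dbar s\|+\eta\delta_n\|s\|_\infty\big).
\]
This proves \eqref{weak}. Also $\|e\|\le C\sqrt{\delta_n}$. Theorem \ref{corr} now gives stability, property (a) and the bound on $s$.

A port is created with accuracy $O(\sqrt{\eps_n})$ and with $\|\hj\|_\infty\le3/2$. In each step, the bounds on $\|\hj\|_\infty$ and $\|\nabla\hj\|$ are multiplied by $1+O(\eps_n^{1/5})$. The terms $\beta^*\hj$ and $e^{-s}(\partial e^s)\hj$ add $O(\sqrt{\delta_n})$ to the second bound. Each port is replaced after $O(n^{1/5})$ steps, so (b) persists.

Finally, the inequality in (c) holds with constant $C_0$ for each block. It passes to orthogonal sums and is invariant under scaling. The terms $a$, $\beta$ and $s$ change its constant by a factor $1+O(\eps_n^{1/5})$. The product of these factors is less than $2$ when $n_0$ is large.
\end{proof}

\subsection{Heights}
Let $Y_i$ be the height of $j_i^L$ minus the height of $j_i^R$, as a function of the state. Fix $m=n_k$ and $n=n_{k+1}$, and let $m<i\le n$.

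We define sets $\cK_i\subset(0,r_i)$ recursively. Let $\cK_{m+1}$ consist of the integers $k_1,\dots,k_{J-1}$ of the chain of $\E_{m+1}$. Let $\cK_{i+1}$ consist of $\cK_i$, its translate by $r_{i+1}-r_i$, and the integers $k_0,\dots,k_J$ of the chain of $\E_{i+1}$. Put
\[
Y_i^*=\sum_{k\in\cK_i}\sgn(x_i(k))\log|\phi_i(k)|,\qquad R_i=\sum_{k\in\cK_i}\frac1{|x_i(k)|}.
\]

\begin{lem}\label{heights}
The function $Y_i^*$ changes sign when $c^L$ and $c^R$ are exchanged. Moreover:
\begin{enumerate}
\item $Y_i=Y_i^*+O(2^{i-m}\eps_m^{1/5})$;
\item $Y_i^*=\frac12R_i(c^R-c^L)+O(1)$;
\item $R_i=2r_i\log r_i-2^{i-m+1}r_m\log r_m+O(r_i\sqrt i\,)$.
\end{enumerate}
\end{lem}

\begin{proof}
The reflection $k\mapsto r_i-k$ preserves $\cK_i$ and changes the sign of $x_i$. It also changes the sign of $\phi_i$ if $c^L$ and $c^R$ are exchanged. This gives the first assertion. It also shows that $\sum\sgn(x_i)\log|x_i|$ vanishes over every symmetric set.

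(1) Consider the step from $i$ to $i+1$. We have $J\delta_{i+1}\le\eps_i^{1/3}$. So Lemma \ref{chain}(3) gives
\[
\psi_1-\psi_J=\sum_{0<l<J}\sgn(x(k_l))\log|\phi(k_l)|+O(\eps_i^{1/3}).
\]
In a step of the first kind, $Y_{i+1}=\psi_1-\psi_J+O(\eps_i^{1/5})$. In a step of the second kind,
\[
Y_{i+1}=Y_i(A)+\log\phi_A+\psi_1-\psi_J-\log\phi_B+Y_i(B)+O(\eps_i^{1/5}).
\]
Here $\phi_A=\phi(k_0)$ and $\phi_B=-\phi(k_J)$. On the two copies of $\cK_i$, the function $\phi_{i+1}$ agrees with $\phi_i$ in the states of $A$ and $B$. So $Y^*_{i+1}$ satisfies the same recursion without error.

(2) Expand $\log(\phi_i/x_i)$ to first order. The remainders have sum $O(1)$, by Lemma \ref{arith} and \eqref{sums}. By symmetry, $\sum(k/r_i)/|x_i(k)|=R_i/2$.

(3) The sum over all $0<k<r_i$ is $2r_i\log r_i+O(r_i)$. There are three kinds of integers outside $\cK_i$.

The first are the interior points of the $2^{i-m}$ intervals of length $r_m$ that correspond to the copies of $\E_m$. Let $k'$ be the coordinate in such an interval. Then $x_i\equiv k't-\tau$ with $t=\mu_i$ and $\tau\in[0,\delta_m^t]$. By Lemma \ref{arith} and \eqref{sums}, each interval contributes $2r_m\log r_m+O(r_m)$.

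The second are the $2^{i-m}$ copies of the points $k_0,k_J$ of the step from $m$ to $m+1$. There $|x_i|\ge\delta_m/2\ge c/r_{m+1}$, so they contribute $O(r_i)$ in total. All remaining integers have $|x_i|>\eps_i/2$, and they contribute $O(r_i\sqrt i\,)$.
\end{proof}

At the levels $n_k$, let $H^+$ be the metric in the state $(t,0,\delta^t)$, scaled so that $j^R$ has height zero. Let $H^-$ be the metric in the state $(t,\delta^t,0)$, scaled so that $j^L$ has height zero.

A word $w=(w_{m+1},\dots,w_n)\in\{\pm1\}^{n-m}$ defines a map $\iota_w:\E_m\to\E_n$. It uses $\iota_A$ in the step into level $i$ if $w_i=1$, and $\iota_B$ otherwise. The map of the tower is $f=\sum_w\iota_w$. Write $\mathbf1$ for the word with all entries $1$.

\begin{prop}\label{ising}
Let $t\ge\max(\mu_{n+1},t_0)$. There are numbers $\lambda_w>0$ such that, up to factors $1+O(\eps_m^{1/6})$,
\[
\iota_{\pm w}^*H_n^\pm=\lambda_wH_m^{\pm w_{m+1}},\qquad f^*H_n^\pm=\sum_w\iota_w^*H_n^\pm .
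\]
If $k\ge1$, then
\[
\sum_{w\ne\mathbf1}\frac{\lambda_w}{\lambda_{\mathbf1}}\le\varsigma_n:=Cr_n^{-\alpha_n}+Ce^{-c\sqrt n}.
\]
\end{prop}

\begin{proof}
Scale each $H_i$ so that its ports have heights $\pm Y_i/2$. By Proposition \ref{step}, the following statements hold up to factors $1+O(\eps_i^{1/5})$. The subbundles $A$ and $B$ of $\E_i$ are orthogonal. In a step of the second kind, the metrics on them are
\[
e^{(Y_i-Y_{i-1}(A))/2}H_{i-1}\qquad\text{and}\qquad e^{-(Y_i-Y_{i-1}(B))/2}H_{i-1},
\]
in their respective states. In the step of the first kind, they are $\delta_m^te^{\pm Y_{m+1}/2}H_m^\pm$.

Start from the state of $H_n^+$. A word then determines a state at each level $i>m$. By Lemma \ref{heights}(1), the two formulas hold with $\lambda_w$ proportional to $e^{\Omega(w)}$, where
\[
\Omega(w)=\frac12\sum_{i=m+1}^nw_i(Y_i^*-Y_{i-1}^*),\qquad Y_m^*:=0 .
\]
The same numbers $\lambda_w$ serve for $H_n^-$, by the symmetry of $Y_i^*$.

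Put $D_i=\delta^t_{i-1}-\delta_i^t\ge\delta_{i-1}/2$ for $i\le n$. Put $D_{n+1}=\delta_n^t$, $w_{n+1}=1$ and $R_m=0$. At level $i$ we have $c^R-c^L=\sum_{i'>i}w_{i'}D_{i'}$. So Lemma \ref{heights}(2) gives
\[
\Omega(w)=\frac14\sum_{m<i<i'\le n+1}(R_i-R_{i-1})D_{i'}\,w_iw_{i'}+\text{const}+O(n^{1/5}).
\]
By Lemma \ref{heights}(3) and \eqref{leaf}, $R_i-R_{i-1}\ge r_i\log r_i/20$. So all the couplings are positive, as in a ferromagnetic Ising chain.

Suppose that $w_i\ne w_{i+1}$ for some $m<i<n$. Since $i$ is not critical,
\[
\Omega(\mathbf1)-\Omega(w)\ge c\alpha_i\log r_i-O(n^{1/5})\ge c\sqrt n .
\]
There are $2^{O(n^{1/5})}$ such words, so together they contribute $O(e^{-c\sqrt n})$.

The only other word is $-\mathbf1$. For it the sum telescopes:
\[
\Omega(\mathbf1)-\Omega(-\mathbf1)=Y_n^*=\tfrac12R_n\delta_n^t+O(1).
\]
Since $t\ge\mu_{n+1}$, we have $\delta_n^t\ge\delta_n(1-r_n/(2r_{n+1}))$. If $n$ is not critical, it follows that $Y_n^*\ge c\sqrt n$. If $n$ is critical, then $\alpha_n\le n^{-1/2}$ and $r_n/r_{n+1}\le n^{-1/2}$. Lemma \ref{heights}(3) and \eqref{leaf} then give
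\[
Y_n^*\ge(1-Cn^{-1/2})\,\alpha_n\log r_n-C .
\]
Treating the cases $\alpha_n\log r_n\le\sqrt n$ and $\alpha_n\log r_n>\sqrt n$ separately, we get $e^{-Y_n^*}\le\varsigma_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
By hypothesis, $\sum_k\varsigma_{n_k}<\infty$. Let $k$ be large, and put $N=n_k+1$ and $t=\mu_N$. The metric $H_N$ in the state $(t,0,0)$ is Hermitian--Einstein, so we may take it as $h_N$. In this state $Y_N^*=0$.

Put $G_k^+=\iota_A^*h_N$ and $G_k^-=\iota_B^*h_N$. Up to factors $1+o(1)$, these are the same multiple of $H_{n_k}^+$ and $H_{n_k}^-$, and their sum is $f_{n_k}^*h_N$. Apply Proposition \ref{ising} repeatedly. For $l<k$, the restrictions to $\E_{n_l}$ satisfy
\begin{equation}\label{final}
G_k^\pm\asymp c_{k,l}\big(H_{n_l}^\pm+\ell_{k,l}H^\mp_{n_l}\big),\qquad\ell_{k,l}\le\sum_{i>l}\varsigma_{n_i}\ \text{ if }l\ge1 .
\end{equation}
The implied constants are uniform, because $\sum\eps_n^{1/6}<\infty$.

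Fix a nonzero vector $v$ of $\E_{n_0}$, and denote its images in the tower by the same letter. We have $H_{n_0}^+=H_{n_0}^-$. By Proposition \ref{ising}, it follows that $H^+_{n_l}(v)\asymp H_{n_l}^-(v)$ and $G_k^+(v)\asymp G_k^-(v)$, uniformly. By Proposition \ref{cone}, after a common rescaling and along a subsequence, $G_k^\pm$ converges to some $G^\pm\in\cC\setminus\{0\}$. Then $h_N$ converges to $G^++G^-$.

Let $v_l^\pm=\iota_{\pm\mathbf1}v\in\E_{n_l}$, where the words run from level $n_{l-1}$ to level $n_l$. By Proposition \ref{ising},
\[
H_{n_l}^+(v_l^+)\asymp H_{n_l}^-(v_l^-),\qquad H_{n_l}^\pm(v_l^\mp)\le C\varsigma_{n_l}H^\pm_{n_l}(v_l^\pm).
\]
Together with \eqref{final}, this gives
\[
\frac{G^+(v_l^-)}{G^+(v_l^+)}+\frac{G^-(v_l^+)}{G^-(v_l^-)}\le C\sum_{i\ge l}\varsigma_{n_i}\longrightarrow0\qquad(l\to\infty).
\]
So $G^+$ and $G^-$ are not proportional. By Lemma \ref{ext}, the completion for $G^++G^-$ is decomposable.
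\end{proof}

\section{Final remarks}

\subsection{The growth condition}
We expect that, for $g\ge2$, an irrational number is rigid if and only if $\sum r_n^{-\alpha_n}=\infty$. We have not proved this in full. The remaining case is that in which the series converges and $a_{2n}$ is not polynomially bounded.

The bound on $a_{2n}$ enters in two essential ways. It makes the blocks large enough for all of them to be pairwise separated. It also keeps the coupling $\delta_n$ of the two copies of $\E_n$ within a power of $n$ of $1/r_{n+1}$, which is the scale required by Theorem \ref{corr}.

\subsection{Finite rank approximations}
On the towers built above, the simple completions of Theorem \ref{A} exist alongside decomposable limits of the $h_n$. On the first elliptic example the rescaled $h_n$ converge, so none of the simple completions is a limit of them. Thus the limit of the finite rank Hermitian--Einstein metrics need not be the irreducible object that a Narasimhan--Seshadri correspondence would call for. The extreme rays of $\cC$ supply such objects for every irrational slope.

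\end{document}
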